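\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}[1]{\{0,1\}^{#1}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\SoS}{\operatorname{SoS}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Exactness and error of the Sum-of-Squares hierarchy\\ above level $n/2$ for binary polynomial optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two results on the Sum-of-Squares (SoS)/Lasserre hierarchy for polynomials of degree $r$ in $n$ binary variables. First, the level $\lceil\frac{n+r-1}{2}\rceil$, at which Sakaue, Takeda, Kim and Ito proved exactness, is necessary for all $2\le r\le n$, even for symmetric polynomials. Kurpisz, Lepp\"anen and Mastrolilli showed this for odd $n$ and even $r$.

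Second, we estimate the error at every level between $n/2$ and this threshold. For constraint satisfaction problems of arity $r$, the worst additive error at level $\frac{n+k}{2}-1$, where $2\le k\le r$, is
\[
\exp\Big(-\big(1+O(k/r)\big)\frac{k^2}{\min\{2r,n\}}\pm O(\log n)\Big).
\]
Hence the level that is necessary and sufficient for error $\varepsilon$ is $\frac n2+(\frac12+o(1))\sqrt{\min\{2r,n\}\ln(1/\varepsilon)}$ whenever $\ln n\ll\ln(1/\varepsilon)\ll r$.
\end{abstract}

\section{Introduction}

An unconstrained \emph{binary polynomial optimization problem} (BPOP) of degree $r$ asks for
\[
\min_{x\in\cube n}f(x),
\]
where $f$ is a real polynomial of degree at most $r$. The main examples are constraint satisfaction problems of arity $r$, in which $f(x)$ is the weighted fraction of constraints violated by $x$. The Sum-of-Squares (SoS)/Lasserre hierarchy \cite{Las01,Par00} bounds this minimum from below. Its level $t$ finds the largest $\lambda$ for which $f-\lambda$ agrees on the hypercube with a sum of squares of polynomials of degree at most $t$.

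Laurent \cite{Lau03} proved that \textsc{MaxCut} needs level $\lceil n/2\rceil$, a bound closely related to that of Grigoriev \cite{Gri01} for \textsc{Knapsack}. Fawzi, Saunderson and Parrilo \cite{FSP16} showed that this level is sufficient. Sakaue, Takeda, Kim and Ito \cite{STKI17} extended their method to every degree: level $\lceil\frac{n+r-1}{2}\rceil$ is always exact, and level $\lceil\frac{n+r-2}{2}\rceil$ is exact if $f$, written in $\pm1$ variables, has only monomials of even degree. They gave numerical evidence that both bounds are tight. Kurpisz, Lepp\"anen and Mastrolilli \cite{KLM} proved that the first is tight when $n$ is odd and $r=2d$ is even. Their instance is
\begin{equation}\label{eq:fd}
f_d(x)=\prod_{i=\lfloor n/2\rfloor-d+1}^{\lfloor n/2\rfloor+d}(|x|-i),\qquad |x|=x_1+\dots+x_n .
\end{equation}

Less is known about the size of the error. For fixed $d$, the solution in \cite{KLM} gives a gap of order $n^{-2d}$ relative to the maximum of $f_d$. Lee, Prakash, de Wolf and Yuen \cite{LPWY16} studied SoS approximations of symmetric quadratic functions. Slot and Laurent \cite{SL23} bounded the error for general polynomials in terms of roots of Krawtchouk polynomials, at levels below $n/2$.

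\paragraph*{Our Results.}
Theorem~\ref{thm:exact} shows that the bound $\lceil\frac{n+r-1}{2}\rceil$ is tight for all $2\le r\le n$, and that it is always attained by a symmetric polynomial. The second bound of \cite{STKI17} is also tight throughout its range (Corollary~\ref{cor:even}). Linear functions are solved at level one, so this settles the worst-case level of exactness. For even $n$ the value of the threshold can also be derived from \cite{KLM} by fixing one variable. That reduction does not reach the case where $n$ and $r$ are both odd.

Our main result, Theorem~\ref{thm:error}, is a quantitative form of this threshold. It bounds the worst error for constraint satisfaction problems of arity $r$ from both sides, at every inexact level $t\ge n/2$. Write $k=2t+2-n$. Up to polynomial factors in $n$, the two bounds coincide when $r>t$, their exponents are asymptotically equal when $k=o(r)$, and their exponents are always within a factor of two. In particular, exactness costs about $r/2$ levels beyond $n/2$, while any inverse polynomial error costs only $O(\sqrt{r\log n})$ such levels. For fixed $r$ the error is still $\Omega(n^{-3})$ at the last inexact level, with an exponent that does not depend on $r$.

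For the first result we use weights of the same shape as those in \cite{KLM}, but we let their poles tend to integers. The objective value then reduces to partial alternating sums of binomial coefficients. For the upper bounds on the error we make the argument of \cite{FSP16,STKI17} stable under perturbation, and we bound the negative mass of any feasible solution. For the lower bounds we multiply the quadratic function of Grigoriev and Laurent by the indicator of a subspace whose dual is a good covering code.

\section{The Sum-of-Squares hierarchy}

We identify polynomials with the functions they define on $\cube n$. For $A\subseteq[n]=\{1,\dots,n\}$ let $\chi_A(x)=(-1)^{\sum_{i\in A}x_i}$. Every function has a unique expansion $f=\sum_A\hat f(A)\chi_A$, and its degree is the largest $|A|$ with $\hat f(A)\ne0$. Let $\Sigma_t$ be the cone of sums of squares of polynomials of degree at most $t$. Equivalently, $\Sigma_t$ consists of the functions $\|p\|^2$, where $p$ is a vector of such polynomials.

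\begin{definition}
A function $y:\cube n\to\R$ is \emph{feasible at level $t$} if
\[
\sum_x y(x)=1\qquad\text{and}\qquad \sum_x y(x)\sigma(x)\ge0\quad\text{for all }\sigma\in\Sigma_t .
\]
The value $\SoS_t(f)$ is the infimum of $\sum_xy(x)f(x)$ over all such $y$, and $\gap_t(f)=\min f-\SoS_t(f)$. The \emph{SoS rank} of $f$ is the least $t$ with $\gap_t(f)=0$.
\end{definition}

The uniform distribution has a positive definite moment matrix. Semidefinite duality therefore gives
\begin{equation}\label{eq:dual}
\gap_t(f)=\inf\{\varepsilon\ge0:\ f-\min f+\varepsilon\in\Sigma_t\}.
\end{equation}

\subsection{Feasibility of symmetric solutions}

We use the following criterion, which is restated as Theorem~1 of \cite{KLM}. A closely related result of Blekherman is proved in \cite{LPWY16}.

\begin{theorem}[\cite{KLMsym}]\label{thm:sym}
Let $1\le t\le n$ and $c_0,\dots,c_n\in\R$. Suppose that $\sum_{i=0}^nc_iG(i)\ge0$ for every $h\in\{0,\dots,t\}$ and every univariate polynomial $G$ of degree at most $2t$ that vanishes on $\{0,\dots,h-1\}\cup\{n-h+1,\dots,n\}$ and is nonnegative on the real interval $[h-1,n-h+1]$. Then $y(x)=c_{|x|}/\binom n{|x|}$ satisfies $\sum_xy(x)\sigma(x)\ge0$ for all $\sigma\in\Sigma_t$.
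\end{theorem}

\section{Tightness of the SoS upper bound for all $n$ and $r$}

\begin{theorem}\label{thm:exact}
Let $2\le r\le n$ and $d=\lfloor r/2\rfloor$. The largest SoS rank of a polynomial of degree at most $r$ on $\cube n$ is $\lceil\frac{n+r-1}{2}\rceil$. It is attained by $(n-|x|)f_d(x)$ if $n$ and $r$ are both odd, and by $f_d(x)$ otherwise.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:exact}}

The upper bound is the theorem of \cite{STKI17}. The lower bound for odd $n$ and even $r$ is the theorem of \cite{KLM}. The case of even $n$ and odd $r$ follows from the case $(n,r-1)$, which has the same threshold. We may therefore assume that $n\equiv r\pmod 2$, and we must show that level
\[
t=\frac{n+r}{2}-1
\]
is not exact. Note that $n/2\le t\le n-1$.

\paragraph*{The solution.}
Let $Z=\{n-t,\dots,t\}$, a set of $r-1$ integers. For $0\le\eta<1$ put $\omega_\eta(s)=\prod_{z\in Z}(s-z-\eta)$. For $\eta>0$ define
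\[
c_i=(-1)^{t+1-i}\binom ni\frac1{\omega_\eta(i)},\qquad i=0,\dots,n .
\]

\begin{lemma}\label{lem:feasible}
For $0<\eta<1$, a positive multiple of $y(x)=c_{|x|}/\binom n{|x|}$ is feasible at level $t$.
\end{lemma}

\begin{proof}
The set $X=\{0,\dots,n\}\cup(Z+\eta)$ has $2t+2$ points. The divided difference on $X$ annihilates every polynomial $G$ of degree at most $2t$, that is,
\[
\sum_{s\in X}\frac{G(s)}{\prod_{s'\in X\setminus\{s\}}(s-s')}=0 .
\]
Multiply this identity by $(-1)^{n-t-1}n!$. The coefficient of $G(i)$ becomes $c_i$ for each integer $i$, and the coefficients alternate in sign along $X$. We have $c_{t+1}>0$, and in the interval $[n-t,t+1]$ the integers alternate with the points of $Z+\eta$. Hence $c_i>0$ for $i\in Z$, and there are $a_z>0$ such that
\begin{equation}\label{eq:quad}
\sum_{i=0}^nc_iG(i)=\sum_{z\in Z}a_zG(z+\eta)\qquad\text{whenever }\deg G\le2t .
\end{equation}
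Taking $G=1$ shows that $\sum_ic_i>0$.

Now let $h$ and $G$ be as in Theorem~\ref{thm:sym}. If $h\le n-t$, then $Z+\eta\subseteq[h-1,n-h+1]$, so the right side of \eqref{eq:quad} is nonnegative. If $h>n-t$, then only indices $h\le i\le n-h$ contribute to the left side. They lie in $Z$, and each contributes $c_iG(i)\ge0$. Thus Theorem~\ref{thm:sym} applies.
\end{proof}

\paragraph*{The objective value.}
The polynomial in Theorem~\ref{thm:exact} is $\psi(|x|)\,\omega_0(|x|)$, where
\[
\psi(s)=\begin{cases}s-t-1&\text{if $r$ is even},\\ n-s&\text{if $r$ is odd}.\end{cases}
\]
A product of an even number of consecutive integers is nonnegative, so this polynomial has minimum $0$ on the hypercube. The next lemma therefore completes the proof of Theorem~\ref{thm:exact}.

\begin{lemma}
For all sufficiently small $\eta>0$ we have $\sum_ic_i\psi(i)\omega_0(i)<0$.
\end{lemma}

\begin{proof}
The terms with $i\in Z$ vanish. As $\eta\to0$, the sum of the others tends to
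\[
T(\psi)=\sum_{i\ge t+1}(-1)^{i-t-1}\binom ni\psi(i)+(-1)^r\sum_{i\le n-t-1}(-1)^{n-t-1-i}\binom ni\psi(i).
\]
For $m\ge1$, Pascal's rule gives
\[
\sum_{i\ge j}(-1)^{i-j}\binom mi=\binom{m-1}{j-1},\qquad \sum_{i\le j}(-1)^{j-i}\binom mi=\binom{m-1}{j}.
\]
Using also $(n-i)\binom ni=n\binom{n-1}i$, we obtain
\[
T(1)=\big(1+(-1)^r\big)\binom{n-1}t,\qquad T(n-s)=n\left[\binom{n-2}t+(-1)^r\binom{n-2}{t-1}\right].
\]
If $r$ is odd, then $T(n-s)<0$ because $n/2\le t\le n-1$. If $r$ is even, then $T(n-s)=n\binom{n-1}t$, and so
\[
T(s-t-1)=(n-t-1)T(1)-T(n-s)=-r\binom{n-1}t<0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:even}
Let $r$ be even and $2\le r\le n$. The largest SoS rank of a linear combination of characters $\chi_A$ with $|A|$ even and at most $r$ is $\lceil\frac{n+r-2}2\rceil$.
\end{corollary}

\begin{proof}
The upper bound is in \cite{STKI17}. There is a polynomial $g$ of degree at most $r$ in $n-1$ variables with rank $\lceil\frac{n+r-2}2\rceil$. Indeed, for $n\ge3$ apply Theorem~\ref{thm:exact} with degree $\min\{r,n-1\}$, and for $n=2$ take $g=x_1$. Form $f$ by multiplying each character of odd degree in $g$ by $\chi_{\{n\}}$. Then $f$ has the required form and $f(\cdot,0)=g$. Complementing all bits leaves $f$ unchanged, so $\min f=\min g$. Setting $x_n=0$ in \eqref{eq:dual} gives $\gap_t(f)\ge\gap_t(g)$ for every $t$.
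\end{proof}

\section{Error bounds at the levels above $n/2$}

Let $\mathcal C_{n,r}$ be the set of convex combinations of functions $\cube n\to[0,1]$ that each depend on at most $r$ variables. These are the objectives of constraint satisfaction problems of arity $r$ with total weight one. Every polynomial of degree at most $r$ lies in $\mathcal C_{n,r}$ after a positive scaling and a shift. Define
\[
\err(n,r,t)=\sup_{f\in\mathcal C_{n,r}}\gap_t(f).
\]
Throughout this section $k=2t+2-n$. Thus $t\ge n/2$ means $k\ge2$, and Theorem~\ref{thm:exact} says that the error is zero exactly when $k>r$. Our bounds involve the rate function of the simple random walk,
\[
\Phi(z)=\sup_{\lambda\ge0}\,(\lambda z-\ln\cosh\lambda)=\sum_{i\ge1}\frac{z^{2i}}{2i(2i-1)},\qquad 0\le z\le1 .
\]

\begin{theorem}\label{thm:error}
There is an absolute constant $c>0$ with the following property. If $2\le k\le r\le n$ and $L=\min\{n,2r-k\}$, then
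\begin{equation}\label{eq:main}
c\,n^{-13}e^{-2L\Phi(k/L)}\ \le\ \err(n,r,t)\ \le\ 8n^2\min\left\{e^{-r\Phi(k/r)},\ e^{-2n\Phi(k/n)}\right\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:cubic}
\err(n,r,t)\ge\frac{4^{-k}}{8(n+1)^3}.
\end{equation}
Both lower bounds hold already for weighted systems of parity constraints.
\end{theorem}

If $r>t$, then $L=n$ and the two sides of \eqref{eq:main} agree up to a polynomial factor. In general $L\ge r$, and $m\Phi(k/m)$ decreases in $m$, so the exponents differ by a factor of at most two. To compare them more closely, put $R=\min\{2r,n\}$. We have $z^2/2\le\Phi(z)\le z^2/2+z^4/5$ and $R\le L+k\le L(1+k/r)$. Hence
\begin{equation}\label{eq:asymp}
\frac{k^2}{R}-O(\ln n)\ \le\ \ln\frac1{\err(n,r,t)}\ \le\ \frac{k^2}R\Big(1+\frac{2k}r\Big)+O(\ln n),
\end{equation}
with absolute implied constants.

\begin{corollary}
For $2\le r\le n$, let $t_\varepsilon$ be the least $t$ with $\err(n,r,t)\le\varepsilon$.
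\begin{enumerate}
\item[(a)] If $0\le\varepsilon<4^{-r}/(8(n+1)^3)$, then $t_\varepsilon=\lceil\frac{n+r-1}2\rceil$.
\item[(b)] If $n\to\infty$, $\ln n=o(\ln(1/\varepsilon))$ and $\ln(1/\varepsilon)=o(r)$, then
\[
t_\varepsilon=\frac n2+\Big(\frac12+o(1)\Big)\sqrt{\min\{2r,n\}\ln(1/\varepsilon)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply \eqref{eq:cubic} with $k=r$. If $n-r$ is odd, do so on $n-1$ variables and add an unused variable, which cannot decrease the gap by \eqref{eq:dual}. For (b), the number $k_0=\sqrt{R\ln(1/\varepsilon)}$ tends to infinity and is $o(r)$. Fix $0<\delta<1$. By \eqref{eq:asymp}, the error is eventually larger than $\varepsilon$ for $k=(1-\delta)k_0+O(1)$ and smaller than $\varepsilon$ for $k=(1+\delta)k_0+O(1)$. The claim follows because the error is nonincreasing in $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:error}: the upper bounds}

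Call a set $A\subseteq[n]$ \emph{low} if $|A|\le n-t-1$ and \emph{high} if $|A|\ge t+1$. The sizes of a low and a high set differ by at least $k$. Let $\beta>0$ be the fraction of sets that are high, which is also the fraction that are low. The Chernoff bound, and the fact that sets of size $\lfloor n/2\rfloor$ are neither low nor high, give
\begin{equation}\label{eq:beta}
\beta\le e^{-n\Phi(k/n)},\qquad 1-2\beta\ge\frac1{n+1}.
\end{equation}

\paragraph*{Arbitrary objectives.}
We first bound how far a feasible solution can be from a probability distribution. The test matrix below is in the spirit of vector colorings in discrepancy theory \cite{Nik13}.

\begin{lemma}\label{lem:mass}
If $y$ is feasible at level $t$, then its negative mass $y_-=\sum_x\max\{-y(x),0\}$ is at most $\beta^2/(1-2\beta)$.
\end{lemma}

\begin{proof}
Let $U=\{x:y(x)<0\}$, which we may assume is nonempty. Let $J$ be the coordinate inclusion of $\R^U$ in $\R^{\cube n}$. Let $\Pi$ be the orthogonal projection onto the span of the characters of high sets. All diagonal entries of $\Pi$ equal $\beta$. For $\eta>0$ put
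\[
B=J^\top\Pi J,\qquad Q=(I-\Pi)J(B+\eta I)^{-1}J^\top(I-\Pi).
\]
The matrix $Q$ is positive semidefinite and its range consists of polynomials of degree at most $t$. Hence the function $x\mapsto Q_{xx}$ is in $\Sigma_t$.

Let $X=\Pi J$. The matrix $X(X^\top X+\eta I)^{-1}X^\top$ has eigenvalues in $[0,1]$ and range inside that of $\Pi$, so it is at most $\Pi$ in the semidefinite order. For $x\notin U$ its diagonal entry at $x$ is $Q_{xx}$. Thus $Q_{xx}\le\beta$ for $x\notin U$.

On $U$ we have $J^\top QJ=\varphi(B)$, where $\varphi(\lambda)=(1-\lambda)^2/(\lambda+\eta)$ is convex on $[0,1]$. Jensen's inequality, applied to the spectral decomposition of $B$, gives $Q_{xx}\ge\varphi(B_{xx})=\varphi(\beta)$ for $x\in U$. Therefore
\[
0\le\sum_xy(x)Q_{xx}\le\beta(1+y_-)-\varphi(\beta)\,y_- .
\]
Letting $\eta\to0$ gives $(1-\beta)^2y_-\le\beta^2(1+y_-)$, which is the claim.
\end{proof}

If $f$ takes values in $[0,1]$, then $\sum_xy(x)(f(x)-\min f)\ge-y_-$. So, whatever the degree of $f$,
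\begin{equation}\label{eq:allf}
\gap_t(f)\le\frac{\beta^2}{1-2\beta}\le(n+1)e^{-2n\Phi(k/n)}.
\end{equation}
This proves the second upper bound in \eqref{eq:main}. The lemma also bounds the positive mass of a feasible solution:
\begin{equation}\label{eq:pos}
1+y_-\le\frac{(1-\beta)^2}{1-2\beta}\le n+1 .
\end{equation}

\paragraph*{Constraints of arity $r$.}
We now use matrices indexed by the subsets of $[n]$. The vectors $v_x=2^{-n/2}(\chi_A(x))_A$ form an orthonormal basis. For a function $f$, the matrix $M_f[A,B]=\hat f(A\triangle B)$ satisfies $M_fv_x=f(x)v_x$. The next lemma is the decomposition step of \cite{FSP16,STKI17}, in the form that we need.

\begin{lemma}\label{lem:split}
Let $Q\succeq0$ satisfy $Q[A,B]=0$ whenever $A$ is low and $B$ is high. Then $x\mapsto v_x^\top Qv_x$ is in $\Sigma_t$.
\end{lemma}

\begin{proof}
Write $Q[A,B]=\langle w_A,w_B\rangle$, and let $P$ be the orthogonal projection onto the span of the $w_A$ with $A$ low. Then $Pw_B=0$ for high $B$, and $(I-P)w_A=0$ for low $A$. Thus
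\[
2^nv_x^\top Qv_x=\Big\|\sum_{|A|\le t}\chi_A(x)Pw_A\Big\|^2+\Big\|\sum_{|A|\ge n-t}\chi_A(x)(I-P)w_A\Big\|^2 .
\]
Multiplying the second vector by $\chi_{[n]}(x)$ preserves its norm and makes its degree at most $t$.
\end{proof}

When $k>r$, the lemma applies directly to $M_{f-\min f}$ and yields exactness. For $k\le r$ we cancel the entries between low and high sets at a small cost.

\begin{lemma}\label{lem:repair}
Let $g:\cube n\to[0,1]$ depend on at most $r$ variables. There is a matrix $E\succeq0$ such that $(M_g+E)[A,B]=0$ whenever $A$ is low and $B$ is high, and $v_x^\top Ev_x\le4re^{-r\Phi(k/r)}$ for all $x$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $r$ variables that includes those on which $g$ depends. For $0\le a,b\le r$, let $P_a$ be the coordinate projection onto the low sets $A$ with $|A\cap S|=a$, and let $P'_b$ be the one onto the high sets $B$ with $|B\cap S|=b$. Put $H_{ab}=P_aM_gP'_b$. A nonzero entry $M_g[A,B]$ has $A\triangle B\subseteq S$, so $H_{ab}=0$ unless $b-a\ge k$. With $\pi_a=2^{-r}\binom ra$ and $\theta_{ab}=\sqrt{\pi_b/\pi_a}$, define
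\[
E=\sum_{b-a\ge k}\left(\theta_{ab}P_a+\theta_{ab}^{-1}P'_b-H_{ab}-H_{ab}^\top\right).
\]
This cancels the required entries. Since $\|M_g\|\le1$, every vector $v$ satisfies
\[
2|v^\top H_{ab}v|\le2\|P_av\|\,\|P'_bv\|\le\theta_{ab}\|P_av\|^2+\theta_{ab}^{-1}\|P'_bv\|^2 .
\]
Hence $E\succeq0$. Moreover $\|P_av_x\|^2\le\pi_a$ and $\|P'_bv_x\|^2\le\pi_b$, so
\[
v_x^\top Ev_x\le4\sum_{b-a\ge k}\sqrt{\pi_a\pi_b}.
\]
For $k\le l\le r$ and $\lambda\ge0$, the Cauchy--Schwarz inequality gives
\[
\sum_{b-a=l}\sqrt{\pi_a\pi_b}=e^{-\lambda l}\sum_{b-a=l}\sqrt{\pi_ae^{\lambda(r-2a)}}\sqrt{\pi_be^{\lambda(2b-r)}}\le e^{-\lambda k}(\cosh\lambda)^r .
\]
Take the infimum over $\lambda$ and sum over $l$.
\end{proof}

Let $f=\sum_jw_jg_j\in\mathcal C_{n,r}$, and let $E_j$ be the matrix that Lemma~\ref{lem:repair} gives for $g_j$. Subtracting a constant from $f$ changes only the diagonal of $M_f$. So Lemma~\ref{lem:split} applies to $M_{f-\min f}+\sum_jw_jE_j$. It shows that $f-\min f+\tau\in\Sigma_t$ for a function $\tau$ with $0\le\tau\le4re^{-r\Phi(k/r)}$. For every feasible $y$, inequality \eqref{eq:pos} now gives
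\[
\min f-\sum_xy(x)f(x)\le\sum_xy(x)\tau(x)\le4r(n+1)e^{-r\Phi(k/r)}.
\]
This proves the first upper bound in \eqref{eq:main}.

\subsection{Proof of Theorem~\ref{thm:error}: the lower bounds}

\paragraph*{The quadratic factor.}
For even $N\ge2$ put $\alpha=\frac{N+1}2$ and
\[
g_N(x)=(|x|-\alpha)^2-\frac14=\frac14\Big(1+\sum_{i=1}^N\chi_{\{i\}}(x)\Big)^2-\frac14,\qquad x\in\cube N .
\]
This is the polynomial $f_1$ in $N$ variables. Its minimum is $0$, and its Fourier coefficients are nonnegative with sum at most $(N+1)^2/4$. We use Grigoriev's solution \cite{Gri01} to show that its square root is hard to approximate.

\begin{lemma}\label{lem:robust}
Let $q$ be a vector of polynomials of degree at most $N/2$. If $\big|\,\|q(x)\|-\sqrt{g_N(x)}\,\big|\le\delta$ for all $x\in\cube N$, then $\delta\ge1/(8\sqrt{N+1})$.
\end{lemma}

\begin{proof}
We may assume $\delta\le1$. For $0\le i\le N$ let $\lambda_i=\prod_{j\ne i}\frac{\alpha-j}{i-j}$, where $j$ ranges over $\{0,\dots,N\}$. Then $\sum_i\lambda_iG(i)=G(\alpha)$ whenever $\deg G\le N$. Since $\alpha\in[h-1,N-h+1]$ for all $h\le N/2$, Theorem~\ref{thm:sym} shows that $y(x)=\lambda_{|x|}/\binom N{|x|}$ is feasible at level $N/2$. It gives $g_N$ the value $-\frac14$. Also,
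\[
\sum_i|\lambda_i|\,|i-\alpha|=\frac{2^N}{N!}\prod_{j=0}^N|\alpha-j|=\frac{N+1}2\binom N{N/2}2^{-N}\le\frac{\sqrt{N+1}}2 .
\]
If $|x|=i$, then $\sqrt{g_N(x)}\le|i-\alpha|$ and $|i-\alpha|\ge\frac12$, so
\[
\big|\,\|q(x)\|^2-g_N(x)\big|\le2\delta\sqrt{g_N(x)}+\delta^2\le4\delta|i-\alpha| .
\]
Hence $0\le\sum_xy(x)\|q(x)\|^2\le-\frac14+2\delta\sqrt{N+1}$.
\end{proof}

\paragraph*{Multiplication by the indicator of a subspace.}
The simplest form of our construction multiplies a nonnegative function $g$ by a new variable $z$. In any SoS representation of $zg$, each squared polynomial vanishes at $z=0$, and so equals $z$ times a polynomial of smaller degree. Thus one variable and one unit of degree raise the rank by one. The next lemma is a robust version for subspaces.

A \emph{code of length $m$} is a nonempty family $C$ of subsets of $[m]$ that is closed under symmetric difference. Its \emph{cosets} are the families $\{A\triangle S:S\in C\}$ with $A\subseteq[m]$.

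\begin{lemma}\label{lem:compose}
Let $0\le m\le n-2$ with $m\equiv n\pmod2$, and put $u=(m+k-2)/2$. Let $C$ be a code of length $m$ whose members have size at most $r-2$, and suppose that every coset of $C$ contains a set of size at least $u$. Then there is a weighted system of parity constraints in $\mathcal C_{n,r}$ whose gap at level $t$ is at least
\[
\frac1{128(n+1)^3|C|^2}.
\]
\end{lemma}

\begin{proof}
Put $N=n-m$, so that $t=u+N/2$. The function $h=|C|^{-1}\sum_{S\in C}\chi_S$ on $\cube m$ takes only the values $0$ and $1$. It has mean $1/|C|$, and $\chi_Sh=h$ for $S\in C$. Let
\[
f(x,z)=g_N(x)h(z),\qquad x\in\cube N,\ z\in\cube m .
\]
Then $\deg f\le r$ and $\min f=0$.

Suppose that $f+\varepsilon=\|p\|^2$ with $\deg p\le t$. Write $p(x,z)=\sum_{A\subseteq[m]}p_A(x)\chi_A(z)$, so that $\deg p_A\le t-|A|$. Let $\mathcal A$ contain one set of size at least $u$ from each coset. The concatenated vector
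\[
q(x)=|C|\,\big(p_A(x)\big)_{A\in\mathcal A}
\]
has degree at most $N/2$.

Fix $x$, and split $p(x,\cdot)$ as $hp+(1-h)p$. The Fourier coefficients of $hp$ are constant on each coset of $C$, and the mean of $\|hp\|^2$ over $z$ is $(g_N(x)+\varepsilon)/|C|$. By Parseval's identity, its coefficients indexed by $\mathcal A$ have total squared norm $(g_N(x)+\varepsilon)/|C|^2$. On the other hand $\|(1-h)p\|^2\le\varepsilon$ everywhere, so the coefficients of $(1-h)p$ have total squared norm at most $\varepsilon$. The triangle inequality gives
\[
\big|\,\|q(x)\|-\sqrt{g_N(x)+\varepsilon}\,\big|\le|C|\sqrt\varepsilon .
\]
Lemma~\ref{lem:robust} therefore applies with $\delta=2|C|\sqrt\varepsilon$. Together with \eqref{eq:dual}, it yields
\[
\gap_t(f)\ge\frac1{256(N+1)|C|^2}.
\]

Finally, $W=\sum_A|\hat f(A)|$ is at most $(N+1)^2/4$. The function $\frac12+\frac f{2W}$ is a convex combination of parity constraints $\frac{1\pm\chi_A}2$ with $|A|\le r$, and its gap is $\gap_t(f)/(2W)$.
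\end{proof}

Take $m=u=k-2$ and let $C$ consist of all subsets of $[m]$. Then $|C|=2^{k-2}$, and the lemma gives \eqref{eq:cubic}.

\paragraph*{The choice of the code.}
For \eqref{eq:main} we need a code that is as small as possible. Write $b(u,v)=2^{-u-v}\binom{u+v}u$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:code}
Let $D\ge V\ge0$ be integers and $M=D+V+1$. There are $s\in\{0,\dots,V\}$ and a code $C$ of length $D+V-2s$ such that every member of $C$ has size at most $D$, every coset contains a set of size at least $D-s$, and $|C|\le3\cdot10^5M^4/b(D,V)$.
\end{lemma}

Apply it with
\[
D=\frac{L+k}2-2,\qquad V=\frac{L-k}2 .
\]
These are integers because $L\equiv k\equiv n\pmod 2$. They satisfy $0\le V\le D\le r-2$ and $M=L-1$. The length $m=L-2-2s$ is at most $n-2$ and has the parity of $n$, and $(m+k-2)/2=D-s$. So the code meets the hypotheses of Lemma~\ref{lem:compose}.

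Since $b(u+1,v)\le b(u,v)$ for $u\ge v$, the standard entropy estimate for binomial coefficients gives
\[
b(D,V)\ge b(D+2,V)=2^{-L}\binom L{(L+k)/2}\ge\frac{e^{-L\Phi(k/L)}}{L+1}.
\]
Thus $|C|=O(n^5e^{L\Phi(k/L)})$, and Lemma~\ref{lem:compose} gives the lower bound in \eqref{eq:main}. This completes the proof of Theorem~\ref{thm:error}. \qed

\medskip
\noindent\textbf{Open questions.}
When $r\le t$ and $k$ is proportional to $r$, the exponents in \eqref{eq:main} need not match, and we do not know the true one. We also leave open the exact power of $n$ in the error for fixed $r$. Finally, one may normalize a polynomial of degree $r$ by its range instead of its total weight. Our lower bounds and \eqref{eq:allf} hold under that normalization too, but the proof of Lemma~\ref{lem:repair} uses the individual constraints. Is the error relative to the range still at most $n^{O(1)}e^{-\Omega(k^2/r)}$?

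\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:code}}

We first construct a code under an assumption on two binomial tails, and then choose $s$ so that the assumption holds. The first step follows the classical random construction of linear covering codes \cite{Coh83,DP86}.

\begin{lemma}\label{lem:random}
Let $0\le m<M$ and $D\ge0$ be integers, and let $A$ be a uniformly random subset of $[m]$. Put $\gamma=\Pr[|A|\ge u]$ and $\gamma'=\Pr[|A|>D]$. If $\gamma>0$ and $1100M\gamma'\le\gamma$, then there is a code $C$ of length $m$ with $|C|\le260M/\gamma$, whose members have size at most $D$ and whose cosets each contain a set of size at least $u$.
\end{lemma}

\begin{proof}
Choose $d_0$ with $65/\gamma\le2^{d_0}<130/\gamma$, and let $d_1=\lceil\log_2M\rceil$. Draw $d_0+d_1$ independent uniform subsets of $[m]$, and let $C_i$ be the code generated by the first $d_0+i$ of them. Put $C=C_{d_1}$, so that $|C|\le2^{d_0+d_1}\le260M/\gamma$. Let $U_i$ be the union of the cosets of $C_i$ that contain no set of size at least $u$, and let $\delta_i=2^{-m}|U_i|$.

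Fix $A\subseteq[m]$. Its translates by the $2^{d_0}-1$ nontrivial combinations of the first $d_0$ generators are uniform and pairwise independent. The number of them with size at least $u$ has mean at least $64$ and variance at most its mean. Chebyshev's inequality gives $\Pr[A\in U_0]\le1/64$. Hence $\delta_0\le1/16$, except with probability at most $1/4$.

The set $U_{i+1}$ is the intersection of $U_i$ with a uniformly random translate of $U_i$. So, given the earlier generators, $\delta_{i+1}$ has expectation $\delta_i^2$. By Markov's inequality, $\delta_{i+1}\le2^{i+2}\delta_i^2$ holds for all $i$, except with probability at most $\sum_{i\ge0}2^{-i-2}=1/2$. When these bounds and $\delta_0\le1/16$ hold, induction gives $\delta_i\le2^{-2^i-i-3}$. Then $\delta_{d_1}<2^{-m}$, which means that $U_{d_1}$ is empty.

Finally, $C$ contains a set of size larger than $D$ with probability at most $260M\gamma'/\gamma<1/4$. The three failure probabilities add up to less than one.
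\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
For $0\le s\le V$ put $a_s=b(D-s,V-s)$. Put $a'_s=b(D,V-2s)$ if $V>2s$, and $a'_s=0$ otherwise. For the length $m=D+V-2s$ and the threshold $u=D-s$, the tails in Lemma~\ref{lem:random} satisfy $\gamma\ge a_s$ and $\gamma'\le Ma'_s$. The second inequality holds because $D\ge m/2$. Call $s$ \emph{good} if $1100M^2a'_s\le a_s$. For a good $s$, Lemma~\ref{lem:random} gives a code with the required properties and $|C|\le260M/a_s$. The value $s=V$ is good, so it remains to bound $a_s$ from below for the smallest good $s$.

For any $s$, write $u=D-s$, $v=V-s$ and $\theta=\frac{u+1}{v+1}$. Then $1\le\theta\le M$, and
\begin{align*}
\frac{b(u+i+1,v+i+1)}{b(u+i,v+i)}&=\frac{(u+v+2i+2)(u+v+2i+1)}{4(u+i+1)(v+i+1)}\le\frac{u+i+1}{v+i+1}\le\theta &&(i\ge0),\\
\frac{b(u+i+1,v-i-1)}{b(u+i,v-i)}&=\frac{v-i}{u+i+1}\le\frac1\theta &&(0\le i<v).
\end{align*}
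It follows that $b(D,V)\le\theta^sa_s$ and $a'_s\le\theta^{-s}a_s$. Hence
\begin{equation}\label{eq:logc}
b(D,V)\,a'_s\le a_s^2 .
\end{equation}
The first ratio, with $i=0$, also gives $a_{s-1}\le Ma_s$ for $s\ge1$.

Now let $s$ be the smallest good value. If $s=0$, then $a_s=b(D,V)$. Otherwise $s-1$ is not good, and \eqref{eq:logc} gives
\[
a_{s-1}<1100M^2a'_{s-1}\le\frac{1100M^2a_{s-1}^2}{b(D,V)} .
\]
So $a_s\ge a_{s-1}/M\ge b(D,V)/(1100M^3)$. In both cases $|C|\le260M/a_s\le3\cdot10^5M^4/b(D,V)$.
\end{proof}

\end{document}
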